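\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

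\title{Pattern interfaces in all directions for a two-dimensional\\ Swift--Hohenberg-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct planar interfaces between patterns near a Turing instability in a two-dimensional, possibly quasilinear, Swift--Hohenberg-type equation. They travel in an arbitrary direction, and the smallness condition on the bifurcation parameter does not depend on the direction. This removes the rationality condition from a theorem of Hilder and Jansen; no small divisors occur. When the amplitude system has an energy, we show that stable hexagons invade the homogeneous state at every speed, with the possible exception of the speeds of bistable hexagon--roll fronts. We also obtain hexagon--roll interfaces and two-stage invasion fronts, and we show by a counterexample that unstable hexagons need not invade. The proofs combine a Fourier multiplier formulation with degree and linking arguments.
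\end{abstract}

\tableofcontents

\section{Introduction}

When a homogeneous state loses stability at a non-zero wave number, stripes or hexagons are often laid down behind a moving interface. In the plane, the interface can meet the pattern at any angle, and several patterns can compete for its wake. We study both effects for the model equation
\begin{equation}\label{eq:SH}
\partial_t u=-(1+\Delta)^2u+\eps^2\mu u+N^\eps(u),\qquad x\in\R^2,\quad 0<\eps\ll1 .
\end{equation}

Hilder and Jansen \cite{HJ26} constructed interfaces for \eqref{eq:SH} with speed of order $\eps$ and direction $d=(\cos\theta,\sin\theta)$. Their theorem requires $\cot\theta\in\sqrt3\,\mathbb Q$, and its threshold for $\eps$ depends on $\theta$. The invading patterns are rolls and the pattern of lowest energy, so stable hexagons are not covered. They leave four problems open \cite[Secs.~4.2, 4.3 and 6]{HJ26}: the remaining directions, where they expect small divisors; invasion by the other patterns; the existence and persistence of hexagon--roll fronts; and two-stage invasion. This paper addresses all four.

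\subsection{Formal amplitude system and nonlinear waves}

Let $k_1=(1,0)$, $k_2=\frac12(-1,\sqrt3)$ and $k_3=-k_1-k_2$. Let $\Gamma$ be the lattice they generate, $\Gamma_0=\{\pm k_1,\pm k_2,\pm k_3\}$, and $\T$ the torus whose Fourier modes are $\Gamma$. A \emph{pattern interface} is a solution
\begin{equation}\label{eq:ansatz}
u(t,x)=\eps\,U(s,x),\qquad s=\eps\,w\cdot x-\eps^2t,
\end{equation}
where $U=U(s,p)$ is defined on $\R\times\T$ and converges uniformly to stationary profiles as $s\to\pm\infty$. For $w=d/c$ it travels in direction $d$ with speed $\eps c$. Thus the disc $|w|\le1/c_*$ contains all directions and all speeds from $\eps c_*$ upwards, including speeds of order one.

\begin{assumption}\label{ass:1}
$N^\eps(u)$ is a real polynomial of fixed degree in the derivatives $\partial^\nu u$, $|\nu|\le4$, without constant or linear terms. It commutes with $\mathrm O(2)$, and its coefficients are $C^2$ in $\eps\in[0,1]$.
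\end{assumption}

Let $N_2$ and $N_3$ be the quadratic and cubic parts of $N^\eps$, with $N_2$ written as a symmetric bilinear form. By $\mathrm O(2)$-invariance,
\[
N_2(e^{ik\cdot x},e^{ik'\cdot x})=f^\eps(X,X',X'')\,e^{i(k+k')\cdot x},\qquad (X,X',X'')=(1-|k|^2,\,1-|k'|^2,\,1-|k+k'|^2),
\]
for a real polynomial $f^\eps$ that is symmetric in $X,X'$. The next condition is the smallness assumption of \cite{HJ26}.

\begin{assumption}\label{ass:2}
$f^\eps(0)=\frac12\eps\beta+O(\eps^2)$. Replacing $u$ by $-u$ if necessary, $\beta\ge0$.
\end{assumption}

Put $\alpha_1=\partial_Xf^0(0)$, $\alpha_2=\partial_{X''}f^0(0)$ and $v_j=k_j\cdot w$. To leading order $U=\sum_jA_j(s)e^{ik_j\cdot p}+c.c.$, where
\begin{equation}\label{eq:amp1}
\begin{split}
0={}&4v_1^2A_1''+A_1'+\mu A_1+\beta\bar A_2\bar A_3-\big(a|A_1|^2+b|A_2|^2+b|A_3|^2\big)A_1\\
&+4i(\alpha_2v_1-\alpha_1v_2)\bar A_2'\bar A_3+4i(\alpha_2v_1-\alpha_1v_3)\bar A_2\bar A_3'
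\end{split}
\end{equation}
and cyclically. Here $a=-K_0$ and $b=-K_2$ in the notation of \cite{HJ26}. We identify $\C^3$ with $\R^6$ and write the system as
\begin{equation}\label{eq:amp}
DA''+(I+\Omega(A))A'+\nabla V(A)=0,
\end{equation}
where $D=\operatorname{diag}(4v_j^2)$, $\Omega(A)A'$ is the second line of \eqref{eq:amp1}, and
\[
V(A)=\frac\mu2|A|^2+\beta\Re(A_1A_2A_3)-\frac a4\sum_j|A_j|^4-\frac b2\sum_{j<l}|A_j|^2|A_l|^2 .
\]
The system is equivariant under the translations $A_j\mapsto e^{ik_j\cdot\phi}A_j$, $\phi\in\T$.

\begin{assumption}\label{ass:3}
$\mu>0$, $a>0$ and $a+2b>0$.
\end{assumption}

These three assumptions are in force throughout. We call $w$ \emph{admissible} if $(\alpha_1-\alpha_2)w=0$. In that case $\Omega(A)$ is skew-symmetric, because
\[
\langle e,\Omega(A)e'\rangle=\Re\Big(4i\alpha_1\sum_{\{j,l,n\}=\{1,2,3\}}(v_j-v_l)\,\bar A_n\bar e_j\bar e_l'\Big).
\]
Hence the energy $\cH=\frac12\langle DA',A'\rangle+V(A)$ satisfies $\cH'=-|A'|^2$. Every $w$ is admissible if the quadratic terms are of order $\eps$, as in \cite{DSSS03}. The same holds if they are variational, since $f^0$ is then symmetric in all three arguments.

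\begin{remark}\label{rem:gradient}
Gradient terms as in \eqref{eq:amp1} are known in the physics literature \cite{GOS94,KNP95,EP98}. They are absent from the reduced system in \cite{HJ26}, but Assumption \ref{ass:2} does not remove them. For example, $N_2(u,u)=u^2-2|\nabla u|^2$ has $f=X+X'-X''$, and it contributes $4i(v_3\bar A_2'\bar A_3+v_2\bar A_2\bar A_3')$ at leading order. The system analysed in \cite{HJ26} is the case $\alpha_1=\alpha_2=0$, in which every $w$ is admissible.
\end{remark}

The non-trivial equilibria of \eqref{eq:amp} include the following and their cyclic permutations:
\begin{itemize}
\item rolls $R_1=(r,0,0)$, where $r=\sqrt{\mu/a}$;
\item up- and down-hexagons $H_\pm=(h_\pm,h_\pm,h_\pm)$, where $h_-<0<h_+$ solve $(a+2b)h^2-\beta h=\mu$;
\item mixed modes $M_1=(m,n,n)$ for $\mu>\mu_R$, where $m=\beta/(b-a)$ and $n=\sqrt{(\mu-am^2)/(a+b)}$.
\end{itemize}
The thresholds are $\mu_R=am^2$ and $\mu_H=(2a+b)m^2$, both infinite if $a=b$. We call the parameters \emph{generic} if $\beta>0$ and $\mu\notin\{\mu_R,\mu_H\}$. A pattern is \emph{stable} if it is stable for the Landau system $\dot A=\nabla V(A)$. For generic parameters, up-hexagons are stable in exactly two cases:
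\begin{itemize}
\item the \emph{monostable regime}, $\mu<\mu_R$ or $b\le a$, where no other pattern is stable;
\item the \emph{bistable regime}, $b>a$ and $\mu_R<\mu<\mu_H$, where rolls are stable too.
\end{itemize}
We write $q\to q'$ for a solution of \eqref{eq:amp}, or an interface, that tends to the pattern $q$ as $s\to-\infty$ and to a translate of $q'$ as $s\to+\infty$.

\subsection{General strategy and main challenges}

The rationality condition in \cite{HJ26} provides a spectral gap for spatial dynamics at $\eps=0$. We avoid spatial dynamics and invert the linear part on $\R\times\T$ directly. The real part of its symbol degenerates on the critical circle, but the imaginary part, which comes from the motion of the interface, does not. A single estimate then covers every direction.

The quadratic terms are formally of size $\eps^{-1}$. By Assumption \ref{ass:2}, their singular part contains a factor $1+\Delta$, which the inverse absorbs. No normal form is needed.

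The second difficulty is the global dynamics of \eqref{eq:amp} in up to twelve dimensions. Above the lowest energy level no trapping region is available. We use instead a shooting degree combined with the circle symmetry of rolls, and linking numbers with explicit solid tori.

\subsection{Main results of the paper}\label{sec:results}

Suppose $\alpha_1=\alpha_2$ and fix any $c_*>0$. Theorem \ref{thm:main} gives one $\eps_0>0$ such that, for $\eps<\eps_0$, \emph{all} directions $d\in S^1$ and \emph{all} $c\ge c_*$, equation \eqref{eq:SH} has the following interfaces:
\begin{itemize}
\item $R_j\to0$, and $H_-\to0$ if $V(H_-)\le V(R_1)$; these are the interfaces of \cite{HJ26};
\item $H_+\to0$ in the monostable regime, including two-stage fronts with a long plateau of rolls of any of the three orientations;
\item $H_+\to R_j$ for $j=1,2,3$ if $\mu<\mu_R$;
\item $M_j\to0$ in the bistable regime.
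\end{itemize}
In the bistable regime we also obtain $H_+\to0$, unless \eqref{eq:amp} has a front $H_+\to R_j$ with the same $w$. This exception never occurs if $V(H_+)\le V(R_1)$ or if $c$ is large. If $\alpha_1\ne\alpha_2$, the same results hold in all directions for sufficiently large $c_*$.

For $\mu<\mu_R$, every pattern therefore invades the homogeneous state, as conjectured in \cite[Sec.~4.2]{HJ26}. The conjecture does not hold for all parameters. Theorem \ref{thm:counter} shows that for $b>\frac54a$ it fails as soon as up-hexagons lose stability at $\mu_H$.

\subsection{Related results}

One-dimensional interfaces go back to \cite{CE86,EW91}; see also \cite{HS99}. In the plane, Doelman, Sandstede, Scheel and Schneider \cite{DSSS03} treated the direction $\theta=0$ and obtained fronts from stable hexagons by singular perturbation theory for large $c$. Speeds of order one are studied in \cite{HJ25}. The closest work is \cite{HJ26}, from which we take the setting and the energy $\cH$. The classification of equilibria is classical \cite{BG83,Hoy06}.

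Convergence of Fourier multipliers is an established way of constructing lattice waves; see \cite{FP99} and, for fronts, \cite{HJM25}. Topological methods for travelling waves in gradient systems appear in \cite{Rei88,BBV17}. The modified energy in Lemma \ref{lem:energy} is the device of \cite{HaJe98}. That free circle orbits do not contribute to a degree, as used in Theorem \ref{thm:mono}, is a familiar principle of equivariant degree theory.

\subsection{Outline of the paper}

Section \ref{sec:spec} contains the symbol estimates. In Section \ref{sec:fix} we derive a fixed-point equation that extends continuously to $\eps=0$, where it is equivalent to \eqref{eq:amp}. Section \ref{sec:red} constructs the heteroclinic orbits, proves their persistence and ends with the main theorem. Section \ref{sec:disc} lists what remains open.

\section{Spectral analysis}\label{sec:spec}

The ansatz \eqref{eq:ansatz} replaces $\nabla$ by $\nabla_p+\eps w\partial_s$. We keep the notation $\nabla$, $\Delta$, $\partial^\nu$ for the resulting operators. With $\cL=\eps^{-1}(1+\Delta)$, equation \eqref{eq:SH} becomes
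\begin{equation}\label{eq:U}
(\cL^2-\partial_s+1)U=(1+\mu)U+\eps^{-3}N^\eps(\eps U).
\end{equation}
On $e^{i\zeta s+i\gamma\cdot p}$, the operators $-i\nabla$, $\cL$ and $(\cL^2-\partial_s+1)^{-1}$ have the symbols
\[
k=\gamma+\eps\zeta w,\qquad \ell=\eps^{-1}(1-k\cdot k),\qquad G=(\ell^2-i\zeta+1)^{-1}.
\]
Set $\Lambda=1+|\zeta|+|\ell|^2$, $\omega=1+|\zeta|+|\gamma|$ and $\langle k\rangle=1+|k|$. We fix a bound $|w|\le w_*$, on which constants may depend.

\begin{lemma}\label{lem:symbol}
There are $\eta_0,C>0$ such that for all $\eps\in(0,1]$, $|w|\le w_*$, $\gamma\in\Gamma$ and $|\Im\zeta|\le\eta_0$,
\[
|G|\le C\Lambda^{-1},\qquad \omega\le C\Lambda,\qquad \langle k\rangle^4\le C(1+\eps^2\Lambda).
\]
\end{lemma}

\begin{proof}
Write $\zeta=\sigma+i\tau$, $k_0=\Re k$ and $\ell_0=\eps^{-1}(1-|k_0|^2)$. Then $|k_0|^2\le1+\eps|\ell_0|$, and so
\[
|\ell-\ell_0|=\big|\eps\tau^2|w|^2-2i\tau\,k_0\cdot w\big|\le C|\tau|(1+|\ell_0|).
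\]
Hence $G^{-1}$ differs from $1+\ell_0^2-i\sigma$ by at most $C|\tau|(1+\ell_0^2)$. For small $\eta_0$, both $|G|^{-1}$ and $\Lambda$ are therefore comparable to $1+\ell_0^2+|\sigma|$. The other two bounds follow from $|k_0|^2\le1+\eps|\ell_0|$ and $|\gamma|\le|k_0|+w_*|\sigma|$.
\end{proof}

At $\eps=0$ we put $k=\gamma$ and define
\begin{equation}\label{eq:limit}
\ell=-2\zeta\,\gamma\cdot w\quad\text{for }\gamma\in\Gamma_0,\qquad (G,\ell G,\ell^2G)=(0,0,1)\quad\text{for }\gamma\notin\Gamma_0 .
\end{equation}

\begin{lemma}\label{lem:limit}
For each fixed $\gamma$, the symbols $G$, $\ell G$ and $\ell^2G$ differ from their values at $\eps=0$ by at most $C_\gamma\eps(1+|\zeta|)^5$ in the strip $|\Im\zeta|\le\eta_0$.
\end{lemma}

\begin{proof}
All three symbols are bounded, and $\ell^2G=1+(i\zeta-1)G$. For $\gamma\in\Gamma_0$, the claim follows from $\ell=-2\zeta\gamma\cdot w-\eps\zeta^2|w|^2$. For $\gamma\notin\Gamma_0$ we have $|1-|\gamma|^2|\ge1$. So either $|\ell|\ge1/(2\eps)$ and Lemma \ref{lem:symbol} applies, or $\eps(1+|\zeta|)^2$ is bounded below by a constant depending on $\gamma$ and the claim is trivial.
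\end{proof}

\section{Fixed-point formulation and reduced equations}\label{sec:fix}

\subsection{Functional-analytic set-up}

Let $\tilde N_2(u,v)=N_2(u,v)-f^\eps(0)uv$. Its symbol vanishes at the origin, so it can be written as
\[
Xf_1(X,X')+X'f_1(X',X)+X''f_2(X,X',X'').
\]
The polynomials $f_i$ depend linearly on $f^\eps$, and $f_i(0)=\alpha_i$ at $\eps=0$. The bilinear differential operators $B_i$ with symbols $f_i$ satisfy
\begin{equation}\label{eq:split}
\tilde N_2(u,v)=B_1((1+\Delta)u,v)+B_1((1+\Delta)v,u)+(1+\Delta)B_2(u,v).
\end{equation}
The $B_i$ may have high order, so we apply \eqref{eq:split} only to smoothed functions. Define
\[
S=e^{1+\Delta},\qquad S_1=(1-S)(1+\Delta)^{-1},\qquad J=(1-\Delta)^{-1}.
\]
After decreasing $\eta_0$, their symbols are analytic in the strip. The symbol of $S$ decays rapidly in $k$, and those of $S_1$ and $J$ are $O(\langle k\rangle^{-2})$. Since $\tilde N_2(U,U)=\tilde N_2((1-S)U,(1+S)U)+\tilde N_2(SU,SU)$, equation \eqref{eq:U} reads
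\begin{equation}\label{eq:FE}
(\cL^2-\partial_s+1)U=F+\cL JE,
\end{equation}
where
\begin{align*}
F&=(1+\mu)U+\eps^{-1}f^\eps(0)U^2+\tilde N_2(S_1\cL U,(1+S)U)+2B_1(S\cL U,SU)+\eps^{-3}(N^\eps-N_2)(\eps U),\\
E&=(1-\Delta)B_2(SU,SU).
\end{align*}

Let $z_1$ be the finite list consisting of $\partial^\nu U$ and $\partial^\nu S_1\cL U$ with $|\nu|\le4$, and of those $\partial^\nu S\cL U$ that occur above. Let $z_2$ be the list of those $\partial^\nu SU$ that occur. Then $F=F^\eps(z_1,z_2)$ and $E=E^\eps(z_2)$ are polynomials whose coefficients are Lipschitz in $\eps\in[0,1]$.

We take $y=(y_1,y_2)=(F,E)$ as the unknown. The formula
\begin{equation}\label{eq:Uy}
U=G(y_1+\cL Jy_2)
\end{equation}
gives $z_i=\sum_j\cG_{ij}y_j$ for a multiplier $\cG=\cG_{\eps,w}$, which \eqref{eq:limit} defines at $\eps=0$ as well. It remains to solve
\begin{equation}\label{eq:fix}
y=\cN_{\eps,w}(y):=(F^\eps,E^\eps)(\cG_{\eps,w}y).
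\end{equation}

For $0<\eta\le\eta_0/2$, let $H^n_\eta$ be the space of real functions $y$ with $e^{\eta s}y,\,e^{-\eta s}y\in H^n(\R\times\T)$. It is an algebra for $n\ge2$. Put $\cX=H^3_\eta\times H^{7/2}_\eta$. We likewise measure $z_1$ in $H^3_\eta$ and $z_2$ in $H_\eta^{7/2}$, and call this space $\mathcal Z$. Since $E$ depends only on $z_2$, the polynomial $(F^\eps,E^\eps)$ maps $\mathcal Z$ to $\cX$.

\begin{lemma}\label{lem:G}
In the strip, $\omega^{(i-j)/2}|\cG_{ij}|\le C(\omega^{-1/2}+\eps)$. Consequently, $\cG_{\eps,w}:\cX\to\mathcal Z$ is bounded and converges in norm to $\cG_{0,w_0}$ as $(\eps,w)\to(0,w_0)$. Moreover, $\cG_{0,w}$ gains half a derivative.
\end{lemma}

\begin{proof}
Lemma \ref{lem:symbol} gives $\langle k\rangle^2\le C\Lambda^{1/2}$. So the symbols producing $z_1$ from $U$ are $O(\langle k\rangle^2\Lambda^{1/2})$, and those producing $z_2$ are bounded. The symbols producing $U$ from $y_1$ and $y_2$ are $O(\Lambda^{-1})$ and $O(\Lambda^{-1/2}\langle k\rangle^{-2})$. Hence
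\[
|\cG_{11}|\le C(\Lambda^{-1/2}+\eps),\qquad|\cG_{12}|\le C,\qquad|\cG_{21}|\le C\Lambda^{-1},\qquad|\cG_{22}|\le C\Lambda^{-1/2}.
\]
The bound follows from $\omega\le C\Lambda$, and it passes to the limit $\eps=0$. The symbols are analytic in the strip, so by Plancherel's theorem the operator norms are controlled by their suprema. The symbols converge uniformly on bounded sets of $(\zeta,\gamma)$ by Lemma \ref{lem:limit}. Outside large bounded sets they are uniformly small for small $\eps$. This proves norm convergence.
\end{proof}

\subsection{The reduced equations}

\begin{lemma}\label{lem:reduce}
At $\eps=0$, equation \eqref{eq:fix} is equivalent to \eqref{eq:amp}, where $U=\sum_jA_je^{ik_j\cdot p}+c.c.$ is given by \eqref{eq:Uy}. The function $y$ is a polynomial in $A$ and $A'$ with finitely many modes in $p$. Similarly, $\dot y-D\cN_{0,w}(y)\dot y=h$ is equivalent to the linearisation of \eqref{eq:amp}, forced by a linear differential expression in $h$.
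\end{lemma}

\begin{proof}
Let $P$ be the projection onto the modes in $\Gamma_0$, and $Q=I-P$. Let $\cL_0$ act as $\pm2iv_j\partial_s$ on the mode $\pm k_j$. By \eqref{eq:limit}, at $\eps=0$ we have $U=PU$ and
\begin{equation}\label{eq:crit}
(\cL_0^2-\partial_s+1)U=Py_1+\cL_0JPy_2 .
\end{equation}
In $F$ and $E$, we must replace $\nabla$ by $\nabla_p$ and $\cL U$ by $\cL_0U+JQy_2$.

The system \eqref{eq:fix} is now triangular. Its second equation gives $Jy_2=B_2(U,U)$, and its first then gives $y_1$ in terms of $U$ and $\cL_0U$. It remains to insert these into \eqref{eq:crit}.

Set $U_1=(1+\Delta_p)^{-2}QN_2(U,U)$. Since $(1+\Delta_p)U=0$, identity \eqref{eq:split} gives $JQy_2=(1+\Delta_p)U_1$. It also gives
\[
PB_1((1+\Delta_p)SU_1,U)=PN_2(SU_1,U),\qquad PN_2(S_1\cL_0U,U)=0 .
\]
Therefore $JPy_2=\alpha_2P(U^2)$ and
\[
Py_1=(1+\mu)U+\tfrac\beta2P(U^2)+2\alpha_1P(U\cL_0U)+P\big(2N_2(U_1,U)+N_3(U)\big).
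\]
The last term is the usual cubic term of the Landau equations. By translation, rotation and reflection symmetry, its $k_1$-component is $-(a|A_1|^2+b|A_2|^2+b|A_3|^2)A_1$ with real $a,b$; this defines $a$ and $b$. The $k_1$-component of \eqref{eq:crit} is now \eqref{eq:amp1}. The same elimination applies to the linearised equation.
\end{proof}

\subsection{The equation for interfaces}

Let $q_\pm$ be equilibria of \eqref{eq:amp}. Suppose they continue to $s$-independent solutions $y^\eps_\pm=y_\pm^0+O(\eps)$ of \eqref{eq:fix}, in a Sobolev space of high order. We verify this in Corollary \ref{cor:patterns}. Let $\chi_+(s)$ be a smooth function equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$, and let $\chi_-=1-\chi_+$. For $\tilde y\in\cX$ define
\[
\Phi_{\eps,w}(\tilde y)=y-\cN_{\eps,w}(y),\qquad y=\chi_-y^\eps_-+\chi_+y^\eps_++\tilde y .
\]
For $\eps>0$, a zero of $\Phi_{\eps,w}$ gives a pattern interface through \eqref{eq:Uy}. It is a classical solution, since $H^3\subset C^1$ and $z_1$ contains all $\partial^\nu U$ with $|\nu|\le4$.

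We call $\lambda$ an \emph{exponent} at $q$ if $\det\big(\lambda^2D+\lambda(I+\Omega(q))+V''(q)\big)=0$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item[(a)] $\Phi_{\eps,w}$ is a polynomial map $\cX\to\cX$. It converges to $\Phi_{0,w_0}$ in $C^1$ on bounded sets as $(\eps,w)\to(0,w_0)$.
\item[(b)] If $\tilde y$ is bounded in every $H^n_\eta$ and has modes in a fixed finite subset of $\Gamma$, then $\Phi_{\eps,w}(\tilde y)-\Phi_{0,w}(\tilde y)=O(\eps)$.
\item[(c)] If no exponent at $q_\pm$ has real part $\mp\eta$, then $D\Phi_{0,w}(\tilde y)$ is Fredholm for every $\tilde y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cG(\chi_\pm y_\pm^\eps)=\chi_\pm\cG|_{\zeta=0}\,y_\pm^\eps+\rho_\pm$, where
\[
\hat\rho_\pm(\zeta,\gamma)=\widehat{\chi_\pm'}(\zeta)\,\frac{\cG(\zeta,\gamma)-\cG(0,\gamma)}{i\zeta}\,\hat y_\pm^\eps(\gamma).
\]
This is analytic in the strip and decays rapidly in $\zeta$. By Lemma \ref{lem:G}, $\rho_\pm$ lies in $\mathcal Z$ and converges as $(\eps,w)\to(0,w_0)$. The far-field terms of $\Phi$ cancel for $|s|\ge1$, because $y^\eps_\pm$ solve \eqref{eq:fix}. The algebra property now gives (a), and Lemma \ref{lem:limit} gives (b).

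For (c), write $D\Phi_{0,w}(\tilde y)=I-C(s)\cG$ and $L_\pm=I-C_\pm\cG$, where the limits $C_\pm$ of $C(s)$ are trigonometric polynomials in $p$. For fixed $\zeta$ with $\Im\zeta=\pm\eta$, the operator $I-C_\pm\cG(\zeta)$ on $\T$ is a compact perturbation of the identity. It is injective by Lemma \ref{lem:reduce} and the hypothesis. In the norms weighted by $\omega$, it tends to the identity as $|\zeta|\to\infty$. Hence $L_\pm$ is invertible on the space with the single weight $e^{\pm\eta s}$.

For a step function $\chi$ like $\chi_\pm$, write $[\cG,\chi]=(1-\chi)\cG\chi-\chi\cG(1-\chi)$. Since $\cG$ is bounded with the weights $e^{\pm2\eta s}$, this commutator maps either one-sided space to functions with half a derivative more and decay $e^{-2\eta|s|}$. So it is compact into $\mathcal Z$. The operator $\chi(C-C_\pm)\cG$ is also compact if $\chi$ is supported on the corresponding half-line, because the coefficient decays and $\cG$ is smoothing.

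Choose step functions $\tilde\chi_\pm$ with $\tilde\chi_\pm\chi_\pm=\chi_\pm$. Then $\sum_\pm\tilde\chi_\pm L_\pm^{-1}\chi_\pm$ is a left and right inverse of $I-C\cG$, up to terms containing one of these compact operators.
\end{proof}

\section{Analysis of reduced equations and pattern interfaces}\label{sec:red}

If $w\ne0$, at most one $v_j$ vanishes, and $\Omega$ has no diagonal blocks. If $w=0$, then $\Omega=0$. In either case \eqref{eq:amp} is a smooth equivariant ODE for $\xi=(A,\Pi)$, $\Pi=DA'$, on the phase space $\cP=\C^3\times\operatorname{ran}D$. Boundedness of solutions refers to $\cP$.

The exponents at $0$ solve $4v_j^2\lambda^2+\lambda+\mu=0$, so $0$ is a sink. Let $\cB$ be its open basin of attraction. We write $W^u(q)$ for the strong unstable manifold of an equilibrium $q$, and $W^u(\T q)$ for the union of its translates.

\subsection{Equilibria and their stability}

Let $\iota(q)$ be the number of negative eigenvalues of $V''(q)$ on $\R^6$.

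\begin{lemma}\label{lem:eq}
For generic parameters, every non-zero equilibrium $q$ is a translate of $R_j$, $H_\pm$ or $M_j$. The kernel of $V''(q)$ is the tangent space of $\T q$, and $\iota$ takes the following values:
\[
\begin{array}{l|cccc}
&H_+&M_j&R_j&H_-\\\hline
\mu<\mu_R&4&-&3&1\\
b>a,\ \mu_R<\mu<\mu_H&4&3&5&1\\
b>a,\ \mu>\mu_H&2&3&5&1\\
b<a,\ \mu_R<\mu<\mu_H&4&2&1&1\\
b<a,\ \mu>\mu_H&4&2&1&3
\end{array}
\]
\end{lemma}

\begin{proof}
If one amplitude vanishes, so does a second one, and we obtain rolls. Otherwise $A_1A_2A_3$ is real, and we may translate $A$ into $\R^3$. Each $A_j^2$ is then a root of $(b-a)x^2+(\mu-b|A|^2)x+\beta A_1A_2A_3$. If the three values coincide, we obtain hexagons. If $A_2=A_3$ and $A_1^2\ne A_2^2$, the product of the two roots gives $A_1=m$, and hence $M_1$.

At $R_1$ the eigenvalues are $-2\mu$, $0$, and $(a-b)r^2\pm\beta r$, the last two being double. At $H_\pm$ they are $-\mu-(a+2b)h^2$, $-3\beta h$, and the double eigenvalues $0$ and $2h((b-a)h-\beta)$.

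At $M_1$, put $\vartheta=(b-a)(n^2-m^2)$. The real direction $(0,1,-1)$ has eigenvalue $2\vartheta$. On the real plane $A_2=A_3$, the Hessian has a negative diagonal entry $-2(a+b)n^2$ and determinant $2(a+b)n^2\vartheta$. The imaginary directions contribute a double zero and one eigenvalue with the sign of $-\beta m$.

The table follows, since $r=|m|$ exactly at $\mu_R$, while $n=|m|$ and $m\in\{h_+,h_-\}$ exactly at $\mu_H$.
\end{proof}

\begin{corollary}\label{cor:patterns}
Let $q$ be $R_j$ or $H_\pm$, or let $q=M_j$ with generic parameters. In any $H^n(\T)$, $q$ continues to $s$-independent solutions $y_q^\eps=y^0_q+O(\eps)$ of \eqref{eq:fix} with the symmetries of $q$.
\end{corollary}

\begin{proof}
Restrict to even functions with the symmetries of $q$. The corresponding amplitudes form a real line for rolls and hexagons, and a real plane for mixed modes. There $V''(q)$ is invertible, by the formulas above. As $D\cN_0$ is compact on $\T$, Lemma \ref{lem:reduce} shows that $I-D\cN_0$ is invertible. The residual of $y_q^0$ is $O(\eps)$, so the contraction principle applies.
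\end{proof}

By Assumption \ref{ass:3}, the quartic part of $V$ is negative definite. Hence $V$ has exactly one critical point on each open ray from $0$, a non-degenerate maximum. These points form a smooth sphere $\cS$, the Nehari manifold. The critical points of $V|_\cS$ are the non-zero equilibria, and $V\ge0$ inside $\cS$.

A minimiser of $V$ on $\cS$ has $\iota=1$. By the table, and by continuity in the parameters,
\[
V_*:=\min_\cS V=\min\{V(H_-),V(R_1)\}>0 .
\]
A maximiser has $V''\le0$. So for $\mu<\mu_R$ we have $V(H_-)<V(R_j)<V(H_+)$.

\begin{lemma}\label{lem:lin}
Let $q$ be an equilibrium and let $w$ be admissible. Then $\dim W^u(q)=\iota(q)$. The projection $\xi\mapsto A$ is injective on $T_qW^u(q)$, and $V''(q)$ is negative definite on its image. There is $\eta>0$, uniform for bounded $w$, such that $0$ is the only possible exponent with $|\Re\lambda|\le\eta$.
\end{lemma}

\begin{proof}
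Let $e\in\C^6$ be a unit null vector for the exponent $\lambda$. Multiply the equation by $\bar\lambda e^*$ and take real parts. Since $\Omega$ is skew,
\[
|\lambda|^2+\Re\lambda\,\big(|\lambda|^2e^*De+e^*V''e\big)=0 .
\]
So exponents with $\Re\lambda\ge0$ are bounded, and those with $|\Re\lambda|\le\eta$ satisfy $|\lambda|^2\le C\eta$ for small $\eta$.

The compression of $I+\Omega$ to $\ker V''$ is invertible. Hence the determinant vanishes at $\lambda=0$ to order exactly $\dim\ker V''$, for every admissible $w$. This gives the uniform gap. It also shows that the number of unstable exponents is constant along $tw$, $0\le t\le1$. At $t=0$ that number is $\iota(q)$.

Finally, a non-zero solution of the linearised equation that decays at $-\infty$ satisfies
\[
\langle DA',A'\rangle+\langle V''A,A\rangle=-2\int_{-\infty}^s|A'|^2<0 .\qedhere
\]
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
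Let $w$ range over a bounded set of admissible vectors. In (b) and (c), let the parameters be generic.
\begin{enumerate}
\item[(a)] Let $A$ be a solution on an interval $I$ with $\int_I|A'|^2\le C_0$. If $|I|\ge1$ or $\inf_I|A|\le C_0$, then $|A|\le C(C_0)$ on $I$.
\item[(b)] A solution that is bounded on a half-line converges exponentially to an equilibrium.
\item[(c)] Let $A^n$ be non-constant bounded solutions for $w_n\to w$, with $A^n(-\infty)=q$. After shifts in $s$, a subsequence converges locally to a non-constant bounded solution $A$ for $w$, with $A(-\infty)=q$. Suppose in addition that $A^n(+\infty)\in\T q'$ and that no critical value of $V$ lies between $V(q')$ and $V(q)$. Then $e^{\eta|s|}(A^n-A)'\to0$ in every Sobolev norm, for some uniform $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On intervals of length at most one, the oscillation of $A$ is at most $\sqrt{C_0}$. This settles the case $|I|<1$. On a unit interval, let $\rho=\sup|A|$ and test \eqref{eq:amp} with $\varphi A$, where $\varphi\ge0$ is a fixed bump function. Since $-\langle\nabla V,A\rangle\ge C^{-1}|A|^4-C$ and $|\Omega(A)|\le C|A|$, we get $(\rho-\sqrt{C_0})_+^4\le C(1+\rho^2)$.

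(b) Put $e=\cH+\kappa\langle DA',\nabla V(A)\rangle$ and $\mathcal D=|A'|^2+|\nabla V(A)|^2$. While $|A|\le C$, equation \eqref{eq:amp} gives
\[
\langle DA',\nabla V\rangle'\le-\tfrac34|\nabla V|^2+C|A'|^2 .
\]
So $e'\le-\frac\kappa2\mathcal D$ for small $\kappa$. By Lemma \ref{lem:eq}, the distance from $V(A)$ to the finite set $\mathcal C$ of critical values is at most $C|\nabla V(A)|^2$. Hence
\begin{equation}\label{eq:Loj}
e'\le-\tfrac\kappa2\mathcal D,\qquad\operatorname{dist}(e,\mathcal C)\le C\mathcal D ,
\end{equation}
with constants that remain uniform when $D$ degenerates. It follows that $e$ converges exponentially to a critical value, and that the tails of $\int\mathcal D$ are exponentially small. Thus $A$ converges exponentially to an equilibrium. So does $\xi$, because $\cH'=-|A'|^2$.

(c) By (b), $\int_\R|(A^n)'|^2\le\max V$. So the $A^n$ are uniformly bounded by (a). Differentiate \eqref{eq:amp} $j$ times, multiply by $A^{(j+1)}$ and integrate. The terms with $D$ and with $\Omega(A)A^{(j+1)}$ drop out. For $j=1$ this gives
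\[
\|A''\|_{L^2}\le C\big(1+\|A'\|_{L^4}^2\big)\le C\big(1+\|A''\|_{L^2}^{1/2}\big).
\]
For $j\ge2$ it bounds $\|A^{(j+1)}\|_{L^2}$ in terms of $\|A'\|_{H^{j-1}}$. Hence $(A^n)'$ is uniformly bounded in every $H^j(\R)$.

Shift so that $e(0)=V(q)-\delta$, where $\delta>0$ is smaller than all gaps in $\mathcal C$. By \eqref{eq:Loj}, $(A^n)'$ decays at a uniform exponential rate in $L^2$ on $s\le0$. Under the additional hypothesis, the same holds on $s\ge0$. Interpolation and Rellich's theorem give the asserted convergence. The limit is non-constant because $e(0)\notin\mathcal C$.
\end{proof}

For admissible $w$ we also have the following trapping property:
\begin{equation}\label{eq:trap}
\text{if $A$ lies strictly inside $\cS$ and $\cH(\xi)\le V_*$, then $\xi\in\cB$.}
\end{equation}
Indeed, $V(A)\le\cH<V_*$ at all later times, so $A$ cannot reach $\cS$. LaSalle's principle then gives convergence to $0$.

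\subsection{Construction of heteroclinic orbits}

We begin with the orbits found in \cite{HJ26}, now allowing $\Omega\ne0$.

\begin{proposition}\label{prop:low}
For every $w$ there is an orbit $R_j\to0$. If $w$ is admissible and $V(H_-)\le V(R_1)$, there is an orbit $H_-\to0$. Both converge exponentially.
\end{proposition}

\begin{proof}
The subspace $\cP_1=\{A_2=A_3=\Pi_2=\Pi_3=0\}$ is invariant. On it, $4v_1^2A_1''+A_1'+\mu A_1-a|A_1|^2A_1=0$. In $\cP_1$ the unstable manifold of $R_1$ is a real curve. Since the energy decreases, one branch stays in $|A_1|>r$, while the other stays in $|A_1|<r$ and tends to $0$. We call the latter the \emph{roll front}.

If $V(H_-)=V_*$, then $V''(H_-)\ge0$ on the tangent space of $\cS$, and $\iota(H_-)=1$. By Lemma \ref{lem:lin}, $W^u(H_-)$ is a curve whose projection is transverse to $\cS$. One branch enters the interior of $\cS$, and \eqref{eq:trap} applies.
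\end{proof}

For the rest of this subsection, $w$ is admissible and the parameters are generic. Let $\cK\subset\cP$ be the set of points with bounded backward orbit. By Lemmas \ref{lem:lin} and \ref{lem:energy}(b), $\cK$ is the finite union of the sets $W^u(\T q)$. Each of these is the smooth image of a manifold of dimension $\iota(q)+\dim\T q\le6$.

\begin{lemma}\label{lem:shoot}
Let $g:\cP\to\C^3$ be bounded and continuous. Then $\pi(\xi)=A-g(\xi)$ defines a proper, surjective map $\cK\to\C^3$.
\end{lemma}

\begin{proof}
Fix $A^*\in\C^3$. Consider solutions on $[-L,0]$ with $\Pi(-L)=0$ and $\pi(\xi(0))=A^*$. They satisfy $\cH\le V(A(-L))\le\max V$ and $|A(0)|\le|A^*|+\sup|g|$. Hence $\int|A'|^2\le\max V-V(A(0))$ is bounded. By Lemma \ref{lem:energy}(a), they stay in a compact subset of $\cP$ that does not depend on $L$.

The Brouwer degree at $A^*$ of the map $A(-L)\mapsto\pi(\xi(0))$ is therefore defined on its open domain and independent of $L\ge0$. At $L=0$ the map is a bounded perturbation of the identity, so the degree is one. Thus a solution exists for every $L$. Letting $L\to\infty$ gives a point of $\cK\cap\pi^{-1}(A^*)$.

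The same bounds hold for backward orbits of points of $\cK$, locally uniformly in $A^*$. This proves properness.
\end{proof}

\begin{theorem}\label{thm:mono}
In the monostable regime, the closure of $W^u(\T H_+)$ contains each of the three roll fronts. In particular, for each $j$ there are orbits $H_+\to0$ that stay arbitrarily close to $\T R_j$ for an arbitrarily long time.
\end{theorem}

\begin{proof}
Take $j=1$ and $A^*=(r/2,0,0)$. The stabiliser of $A^*$ is the circle acting by $(A_1,e^{i\phi}A_2,e^{-i\phi}A_3)$. It acts freely on $\cP\setminus\cP_1$. For $\vartheta\in\C^9$, define
\[
g_\vartheta(\xi)=\frac{\big(\vartheta_0,\ \vartheta_1A_2+\vartheta_2\Pi_2+\vartheta_3\bar A_3+\vartheta_4\bar\Pi_3,\ \vartheta_5A_3+\vartheta_6\Pi_3+\vartheta_7\bar A_2+\vartheta_8\bar\Pi_2\big)}{1+|\xi|^2},
\]
and $\pi_\vartheta=A-g_\vartheta$. These maps commute with the circle.

For $\xi\notin\cP_1$, the linear map $\vartheta\mapsto g_\vartheta(\xi)$ is onto $\C^3$. By the parametric Sard theorem we can choose $\vartheta$ with $|\vartheta_0|<r/2$ such that $A^*$ is a regular value of $\pi_\vartheta$ on each of the parametrised sets $W^u(\T q)\setminus\cP_1$. These have dimension at most six, so $\pi_\vartheta^{-1}(A^*)\cap(\cK\setminus\cP_1)$ is countable. It is also invariant under a free circle action, so it is empty. Every point of $\cK\cap\pi_\vartheta^{-1}(A^*)$ therefore lies in $\cP_1$ and has $0<|A_1|<r$. Hence it lies on a translate of the roll front.

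By Lemma \ref{lem:eq}, $W^u(\T q)$ has dimension at most five unless $q\in\T H_+$. Its image under $\pi_\vartheta$ is then a null set. Choose $A^*_n\to A^*$ outside these null sets. Lemma \ref{lem:shoot} gives $\xi_n\in\cK$ with $\pi_\vartheta(\xi_n)=A_n^*$, and necessarily $\xi_n\in W^u(\T H_+)$. By properness, a subsequence converges to a point on a translate of the roll front.

The closure of $W^u(\T H_+)$ is invariant under the flow and under $\T$, which proves the first claim. The second follows because $\cB$ is open and the roll front tends to $R_1$ as $s\to-\infty$.
\end{proof}

In the bistable regime, $W^u(\T R_j)$ is also six-dimensional, and we need a different argument. Chains and linking numbers are taken modulo two.

\begin{lemma}\label{lem:link}
Let $q$ be an equilibrium with $\iota(q)\ge2$, and let $0\le V_0<V(q)$. Suppose that no non-constant orbit in $W^u(q)$ converges to an equilibrium with $V>V_0$. Let $Z\subset\{V\ge V(q)\}$ be a compact cycle of dimension $6-\iota(q)$ that passes through $q$ and is a smooth manifold there. Let $Z'\subset\{V\ge0\}$ be a compact chain with boundary $Z$. Then there is $\xi\in\cK\cap\overline{W^u(q)}$ whose projection lies in $Z'$ and whose entire backward orbit satisfies $\cH\le V_0$.
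\end{lemma}

\begin{proof}
We have $V''(q)\ge0$ on $T_qZ$. By Lemma \ref{lem:lin}, the projection of a small disc in $W^u(q)$ is transverse to $Z$ at $q$. It meets $Z$ nowhere else, because $V\le\cH<V(q)$ on $W^u(q)\setminus\{q\}$. So the projection of the boundary sphere $\Sigma$ links $Z$ once.

Follow each point of $\Sigma$ for time $t$, stopping early if $\cH$ reaches $-1$. By Lemma \ref{lem:energy}(a), this is a continuous homotopy inside a compact set. Its projection avoids $Z$. Hence for every $t$ there is an end point $\xi_t$ whose projection lies in $Z'$. That point has not been stopped, since $\cH\ge V\ge0$ there.

Let $\delta>0$. By the hypothesis and Lemma \ref{lem:energy}, every orbit starting in $\Sigma$ enters $\{\cH<V_0+\delta\}$. By compactness of $\Sigma$, it does so within a uniform time. Any limit point of $\xi_t$ as $t\to\infty$ therefore has the stated properties.
\end{proof}

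In the bistable regime, let $\cE$ be the set of admissible $w$ for which \eqref{eq:amp} has an orbit $H_+\to R_j$ for some $j$.

\begin{theorem}\label{thm:bi}
In the bistable regime there are orbits $M_j\to0$ for $j=1,2,3$. If $w\notin\cE$, there is an orbit $H_+\to0$. The set $\cE$ is closed and does not contain $0$. It is empty if $V(H_+)\le V(R_1)$.
\end{theorem}

\begin{proof}
Let $\gamma_1$ be the arc $\cS\cap\{(x,y,y):0\le y\le x\}$, which joins $R_1$ to $H_+$. Define $\gamma_2$ and $\gamma_3$ by cyclic permutation. Critical points of $V|_{\gamma_j}$ are equilibria, and both end points are strict local maxima. So $M_j$ is the unique minimiser on $\gamma_j$. Together with Lemma \ref{lem:eq}, this gives
\[
V_*=V(H_-)<V(M_j)<\min\{V(R_j),V(H_+)\}.
\]
The set $Z_j=\T\gamma_j$ is a solid torus with core $\T R_j$ and boundary $\T H_+$.

\emph{Mixed modes.} Apply Lemma \ref{lem:link} with $q=M_1$, $V_0=V_*$, the $3$-cycle $Z=Z_1\cup Z_2$, and the cone $Z'$ over $Z$ with vertex $0$. The resulting point $\xi$ has $\cH\le V_*$. Its projection is therefore not in $Z$, so it lies strictly inside $\cS$. By \eqref{eq:trap}, $\xi\in\cB$. Since $\cB$ is open, it meets $W^u(M_1)$. The same argument applies to $M_2$ and $M_3$.

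\emph{Up-hexagons.} Let $w\notin\cE$. Near $\T M_1$ the action of $\T$ is free, and the quotient of $\C^3$ is a $4$-manifold. By Lemma \ref{lem:lin}, the local part of $W^u(\T M_1)$ projects injectively, and its image is a hypersurface in this quotient. The hypersurface is transverse to $\gamma_1$, because $V''(M_1)\ge0$ on the tangent space of $Z_1$.

By the first part, there are points $\xi_*\in W^u(M_1)\cap\cB$ arbitrarily close to $M_1$. Perturb $\gamma_1$ near $M_1$, by a $C^1$-small amount, to an arc $\tilde\gamma$ through the projection of such a point. By transversality, $\tilde\gamma$ meets the local hypersurface only there.

Now apply Lemma \ref{lem:link} with $q=H_+$, $V_0=V(M_1)$, $Z=\T H_+$ and $Z'=\T\tilde\gamma$. Its hypothesis holds because $w\notin\cE$. Along the backward orbit of the resulting point $\xi$ we have
\[
V(M_1)-\delta\le\min_{Z'}V\le\cH\le V(M_1),
\]
where $\delta$ is as small as we like. So $\xi$ lies in a small local part of some $W^u(\T M_j)$. As $Z'$ is close to $Z_1$, we have $j=1$. It follows that $\xi\in\T\xi_*\subset\cB$, and $\cB$ meets $W^u(H_+)$.

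\emph{The set $\cE$.} It is empty if $V(H_+)\le V(R_1)$, because $\cH$ decreases. Otherwise it is closed by Lemma \ref{lem:energy}(c). At $w=0$, $V$ decreases along orbits and has a local maximum at $R_j$, so $0\notin\cE$.
\end{proof}

\subsection{A counterexample}

The next result concerns precisely the amplitude system of \cite{HJ26}. It includes the coefficients $a=3$, $b=6$ of \cite{DSSS03}.

\begin{theorem}\label{thm:counter}
Let $\alpha_1=\alpha_2=0$, $\beta>0$, $b>\frac54a$ and $\mu_H<\mu<(12a+32b)\beta^2/a^2$. There is an open set of vectors $w$ for which every bounded solution of \eqref{eq:amp} with $A(-\infty)=H_+$ is constant. It contains $d/c$ for $\theta=\pi/6$ and all sufficiently small $c$.
\end{theorem}

\begin{proof}
The range of $\mu$ is equivalent to $m<h<4\beta/a$, where $h=h_+$. By Lemmas \ref{lem:eq} and \ref{lem:lin}, $W^u(H_+)$ is two-dimensional. For $\theta=\pi/6$ we have $v_2=0$ and $4v_1^2=4v_3^2=3/c^2$. With $\kappa=c^2/3$, the system becomes
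\[
A_2'=-(\nabla V)_2,\qquad A_j'=P_j,\qquad P_j'=-\kappa\big(P_j+(\nabla V)_j\big),\qquad j=1,3 .
\]
It is smooth in $\kappa$ at $\kappa=0$. For $\kappa=0$, the plane $\{A_1=A_3=h,\ P=0\}$ is invariant. On it $A_2$ follows the negative gradient of $V$, and
\[
(\nabla V)_2=(ah^2-\beta h-a|A_2|^2)A_2+\beta h^2 .
\]
Every zero of this expression is real. For real $A_2=x$ it equals $-(x-h)(ax^2+ahx+\beta h)$. Since $h<4\beta/a$, the only zero is $A_2=h$. This is a maximum of $V$ on the plane, with eigenvalues $-2ah^2-\beta h$ and $-\beta h$. Hence $V\to-\infty$ along every other orbit in the plane.

The remaining eigenvalues at $\kappa=0$ vanish, so the plane is locally the strong unstable manifold of $H_+$. This manifold depends continuously on $\kappa$. For small $\kappa>0$ it is all of the local $W^u(H_+)$, by dimension.

At $\kappa=0$, every orbit through a small circle around $H_+$ in this manifold accumulates $\int|A'|^2>V(H_+)$ in finite time. By compactness of the circle, the same is true for small $\kappa>0$. So $\cH$ becomes negative on every non-constant orbit in $W^u(H_+)$. By Lemma \ref{lem:energy}(b), bounded solutions satisfy $\cH\ge0$, and those tending to $H_+$ at $-\infty$ lie in $W^u(H_+)$. This proves the claim for $\theta=\pi/6$. Openness in $w$ follows from Lemma \ref{lem:energy}(c).
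\end{proof}

\subsection{Persistence of heteroclinic orbits}

\begin{theorem}\label{thm:persist}
Let $w_0\in\R^2$ be arbitrary, and let $q$ be as in Corollary \ref{cor:patterns}. Suppose \eqref{eq:amp} has an exponentially convergent orbit $A^0:q\to0$ at $w_0$. Then for all $(\eps,w)$ near $(0,w_0)$ with $\eps>0$, equation \eqref{eq:SH} has an interface $q\to0$ satisfying
\begin{equation}\label{eq:exp}
u(t,x)=\eps\sum_{j=1}^3A_j(s)e^{ik_j\cdot x}+c.c.+O(\eps^2),
\end{equation}
uniformly in $(t,x,w)$. Here $A$ is an orbit $q\to0$ of \eqref{eq:amp} at $w$, which tends uniformly to $A^0$ as $w\to w_0$.
\end{theorem}

\begin{proof}
Choose $\eta$ smaller than the convergence rates of $A^0$ and than all non-zero $|\Re\lambda|$ among the exponents at $q$ and $0$. Then $A^0$ gives a zero $\tilde y_0\in\cX$ of $\Phi_{0,w_0}$. By Lemma \ref{lem:Phi}(c), $L=D\Phi_{0,w_0}(\tilde y_0)$ is Fredholm.

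Let $h$ be smooth and compactly supported. The forced linear ODE of Lemma \ref{lem:reduce} has a solution that vanishes for $s\ll0$. Because $0$ is a sink, this solution decays faster than $e^{-\eta s}$ as $s\to+\infty$. So $h\in\operatorname{ran}L$. The range is dense and closed, and $L$ has a bounded right inverse $L^+$.

By Lemma \ref{lem:Phi}(a), the map $g\mapsto g-\Phi_{\eps,w}(\tilde y_0+L^+g)$ is a uniform contraction of a small ball in $\cX$, for $(\eps,w)$ near $(0,w_0)$. Its fixed point gives a zero $\tilde y_{\eps,w}$ of $\Phi_{\eps,w}$, and $\tilde y_{0,w}\to\tilde y_0$ as $w\to w_0$.

Since $\cG_{0,w}$ is smoothing, \eqref{eq:fix} shows that $\tilde y_{0,w}$ is bounded in every $H^n_\eta$. It has finitely many modes by Lemma \ref{lem:reduce}. Lemma \ref{lem:Phi}(b) and the contraction estimate now give $\tilde y_{\eps,w}-\tilde y_{0,w}=O(\eps)$. Inserting this into \eqref{eq:Uy} and using Lemma \ref{lem:limit} yields \eqref{eq:exp}.
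\end{proof}

Rolls are saddles of \eqref{eq:amp}, and we do not know that orbits $H_+\to R_j$ are transverse. We therefore use the modulo two degree for Fredholm maps \cite{Sma65,ET70}. Let $\Psi$ be a $C^2$ Fredholm map of index zero on a separable Banach manifold. Suppose it is proper on the closure of an open set $O$ and has no zero on $\partial O$. The degree of $\Psi$ in $O$ is the parity of the number of preimages of a small regular value. It is invariant under proper $C^2$ Fredholm homotopies without zeros on $\partial O$. If it is odd, then $\Psi$ has a zero in $O$.

\begin{theorem}\label{thm:HR}
Let $\mu<\mu_R$, $\beta>0$, and let $w_0$ be admissible. For $j=1,2,3$ and all $(\eps,w)$ near $(0,w_0)$ with $\eps>0$, equation \eqref{eq:SH} has an interface $H_+\to R_j$. The system \eqref{eq:amp} has an orbit $H_+\to R_j$ for all $w$ near $w_0$.
\end{theorem}

\begin{proof}
Take $q_-=H_+$, and let $q_+$ vary over the circle $\T R_j$ by translating $y^\eps_{R_j}$. Choose $\eta$ small enough for Lemmas \ref{lem:lin} and \ref{lem:energy}(c) along the segment $tw_0$, $0\le t\le1$. Define
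\[
\Psi_{\eps,w}:\cX\times\T R_j\to\cX\times\R,\qquad\Psi_{\eps,w}=\Big(\Phi_{\eps,w},\ \int_{\R\times\T}s\,|\partial_sy|^2\Big).
\]
The second component selects exactly one shift of each non-constant profile, and it does so transversally. By Corollary \ref{cor:patterns} and Lemma \ref{lem:Phi}, $\Psi_{\eps,w}$ is $C^2$ and converges in $C^1$ on bounded sets as $(\eps,w)\to(0,tw_0)$. The maps $\Psi_{0,tw_0}$ are Fredholm, and by continuity they all have the same index.

\emph{Step 1: $w=0$.} The system is $A'=-\nabla V(A)$. The strong stable manifold of $R_j$ is two-dimensional and is rotated by the stabiliser of $R_j$. So up to translations and shifts, exactly one non-constant orbit converges to $\T R_j$. Its backward limit has larger $V$ and hence lies in $\T H_+$. Since $\T$ acts freely and transitively on $\T H_+$, the map $\Psi_{0,0}$ has exactly one zero. Call the orbit $A$.

We claim that this zero is non-degenerate. For compactly supported forcing, take the solution of the linearised equation that vanishes for $s\gg0$. As $s\to-\infty$ it converges exponentially to a tangent vector of $\T H_+$, because all other exponents at $H_+$ are positive. Subtract the infinitesimal translate of $A$ with the same limit. The difference decays at $-\infty$ and tends to a tangent vector of $\T R_j$ at $+\infty$. Hence $D\Phi$, taken with respect to $(\tilde y,q_+)$, is onto.

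The solutions of the unforced linearisation that are bounded at $+\infty$ form a three-dimensional space. It is spanned by $A'$ and the two infinitesimal translates. Only multiples of $A'$ decay at $-\infty$. So $D\Psi_{0,0}$ is invertible, the index is zero, and the degree is odd.

\emph{Step 2: continuation.} No critical value lies between $V(R_j)$ and $V(H_+)$. By Lemma \ref{lem:energy}(c), the zeros of $\Psi_{0,tw_0}$, $0\le t\le1$, form a compact set.

Fix $t$, and let $L$ be the derivative at one of the zeros. Then $\|x\|\le C(\|Lx\|+|P_0x|)$, where $P_0$ is a projection onto the finite-dimensional kernel. On a small closed ball around the zero, every map $\tilde\Psi$ that is $C^1$-close to $\Psi_{0,tw_0}$ is Fredholm of index zero and satisfies
\[
\|x-x'\|\le2C\big(\|\tilde\Psi(x)-\tilde\Psi(x')\|+|P_0(x-x')|\big).
\]
In particular it is proper there. Cover the zeros by finitely many such balls, with union $O$. By properness, $\Psi_{0,tw_0}$ is bounded away from zero on $\partial O$. The linear homotopy to any $C^1$-close map therefore preserves the degree in $O$.

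By compactness, $O$ also contains all zeros for nearby $t$. So the total degree is locally constant in $t$, and it is odd at $t=1$. The same homotopy argument shows that $\Psi_{\eps,w}$ has odd degree in $O$ for $(\eps,w)$ near $(0,w_0)$. Hence it has a zero.
\end{proof}

\subsection{Pattern interfaces corresponding to heteroclinic orbits}

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumptions \ref{ass:1}, \ref{ass:2} and \ref{ass:3} hold, and let $\cW\subset\R^2$ be a compact set of admissible vectors. There are $\eps_0>0$ and a neighbourhood $\cW'$ of $\cW$ such that, for all $\eps\in(0,\eps_0)$, $w\in\cW'$ and $j=1,2,3$, equation \eqref{eq:SH} has the following pattern interfaces.
\begin{enumerate}
\item[(a)] $R_j\to0$. Here $\cW$ need not be admissible.
\item[(b)] $H_-\to0$, if $V(H_-)\le V(R_1)$.
\item[(c)] $H_+\to0$, in the monostable regime.
\item[(d)] $M_j\to0$ in the bistable regime, and also $H_+\to0$ there if $\cW\cap\cE=\emptyset$.
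\item[(e)] $H_+\to R_j$, if $\beta>0$ and $\mu<\mu_R$.
\end{enumerate}
The interfaces in (a)--(d) satisfy \eqref{eq:exp}. Given $L,\delta>0$, we can choose $\eps_0$ and $\cW'$ so that (c) includes a two-stage interface, whose amplitude stays within $\delta$ of $\T R_j$ on an $s$-interval of length $L$.
\end{theorem}

\begin{proof}
For each $w_0\in\cW$, Proposition \ref{prop:low} and Theorems \ref{thm:mono} and \ref{thm:bi} provide the orbits in (a)--(d), including the two-stage orbits. They converge exponentially. Theorem \ref{thm:persist} turns them into interfaces for all $(\eps,w)$ near $(0,w_0)$, and Theorem \ref{thm:HR} gives (e) for such $(\eps,w)$. Finitely many of these neighbourhoods cover $\{0\}\times\cW$.
\end{proof}

The statements in Section \ref{sec:results} follow by taking $\cW=\{|w|\le1/c_*\}$ if $\alpha_1=\alpha_2$, and $\cW=\{0\}$ otherwise. For $H_+\to0$ in the bistable regime, $\cW$ must in addition avoid $\cE$.

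\section{Discussion}\label{sec:disc}

The direction of propagation is no obstruction to the existence of pattern interfaces. The strongest statement one might hope for is that every stable pattern invades the homogeneous state for every $w$. Theorem \ref{thm:counter} shows that stability cannot be dropped from it. Our results fall short of it in two respects, described in the next two paragraphs.

\paragraph{Bistable velocities.}
In the bistable regime with $V(R_1)<V(H_+)$, Theorem \ref{thm:bi} shows that, for each admissible $w$, up-hexagons invade either the homogeneous state or the rolls in \eqref{eq:amp}. For $w\in\cE$ we do not know whether a direct front $H_+\to0$ exists as well. We expect $\cE$ to have measure zero, but we have not proved this.

\paragraph{Amplitude systems without an energy.}
If $\alpha_1\ne\alpha_2$, Theorem \ref{thm:persist} still applies for every $w$. However, $\cH$ need not decrease, and we obtain fronts from hexagons only for large $c$. Smaller speeds remain open in this case.

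\paragraph{Uniqueness and selection.}
Unlike a centre manifold reduction, our construction does not describe all small bounded solutions. It also says nothing about the stability of the interfaces or about which of them is selected by steep initial data.

\end{document}
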